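# Klein-Gordon oscillators in spacetimes with spiral dislocations and magnetic fields: uniform enclosures for all energy levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We locate every energy level of the Klein-Gordon (KG) oscillator in the two spiral dislocation spacetimes, with and without a magnetic field. For spiral dislocation I the energies do not depend on the dislocation parameter. The magnetic problem, treated so far only under parameter constraints, obeys the Bohr-Sommerfeld rule with an error in the action below $1/(2|m|)$, for every field, frequency and radial quantum number $n$. For spiral dislocation II the space is the exterior of a disk, and a boundary condition is needed. We prove that the action of the $n$th level, divided by $\pi$, lies between $n+0.2182\ldots$ and $n+\frac12$ for the Neumann condition, and between $n+\frac12$ and $n+0.7586\ldots$ for the Dirichlet condition. These bounds hold for all parameters, and all four constants are optimal. It follows that this dislocation changes the spectrum even in zero field. The results correct and extend those of Mustafa and Guvendi.

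**PACS numbers:** 03.65.Ge, 03.65.Pm, 03.65.Sq, 02.30.Gp

**Keywords:** Klein-Gordon oscillator; Spiral dislocations; Magnetic fields; Bohr-Sommerfeld rule; Biconfluent Heun and Whittaker functions.

## I. Introduction

Line defects in spacetime and in elastic media can be described by a metric, and their effect on quantum particles is often tested on oscillators. Two such metrics describe spiral dislocations [1]. In type I a radial line is bent into a spiral, and in type II a circle is. Mustafa and Guvendi [2] studied the KG-oscillator in both. They reported closed spectra for type I without a magnetic field and for type II. For type I in a field they reported a conditional solution, in which the parameters must satisfy an $n$-dependent relation.

Related work shows that series truncation cannot settle these problems. Maia and Bakke [3] reduced nonrelativistic type II problems to the confluent hypergeometric equation. Amore and Fernández [4] pointed out that a boundary condition is then needed at a nonzero value of the variable, and computed some Dirichlet levels numerically. For the Coulomb plus oscillator potential, which is what type I leads to, truncation gives only isolated levels at special couplings [5,6].

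On the analytic side, the accumulation of eigenvalues at Landau levels outside an obstacle is known [7]. So are asymptotic formulas for Whittaker functions and their zeros [8]. Helffer, Kachmar and Nicoleau [9] recently treated the interior of a disk, at fixed angular momentum, in three separate asymptotic regimes. Bohr-Sommerfeld rules have been justified in the semiclassical limit [10] and tested numerically for radial potentials [11]. Closest in spirit to our work are the bounds on zeros of special functions obtained by Sturm comparison [12], and the uniform enclosures for Bessel phases of Filonov, Levitin, Polterovich and Sher [13]. To our knowledge, neither radial problem studied here has had a quantization rule with an explicit error bound valid for all levels and all parameters. We prove one for each.

The paper is arranged as follows. Section II reduces both backgrounds to flat space. Section III treats dislocation I without a field, and Section IV adds the field and proves the first main result, Eq. (19). Section V treats dislocation II and proves the second, Eq. (32). Section VI collects the conclusions.

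## II. KG-oscillators in spacetimes with spiral dislocations and magnetic fields

With $\hbar=c=1$ and $r>0$, the two line elements of [2] are

$$ds_{\rm I}^2=-dt^2+dr^2+r^2(d\varphi+\beta\,dr)^2+dz^2,\qquad ds_{\rm II}^2=-dt^2+(dr+\beta\,d\varphi)^2+r^2d\varphi^2+dz^2. \tag{1}$$

The KG equation is $(D^a+\mathcal F^a)(D_a-\mathcal F_a)\Psi=m_\circ^2\Psi$, where $D_a=\nabla_a-ieA_a$, $\mathcal F=\eta r\,dr$ with $\eta\ge0$, and $A=A_\varphi(r)\,d\varphi$. Introduce

$$\text{I:}\ \ \rho=r,\ \ \theta=\varphi+\beta r;\qquad\qquad \text{II:}\ \ \rho=\sqrt{r^2+\beta^2},\ \ \theta=\varphi+\arctan(r/\beta). \tag{2}$$

Both metrics become $-dt^2+d\rho^2+\rho^2d\theta^2+dz^2$ on $\rho>\rho_0$, with $\rho_0=0$ for I and $\rho_0=|\beta|$ for II. In both cases $\mathcal F=\eta\rho\,d\rho$. Also $eA=eA_\varphi\,d\theta+d\Lambda$, where $\Lambda(r)$ is defined by $d\Lambda=-eA_\varphi\,d(\theta-\varphi)$.

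Setting $\Psi=e^{i\Lambda}e^{i(m\theta+kz-Et)}u(\rho)$, with $m\in\mathbb Z$, gives

$$-u''-\frac{u'}{\rho}+Vu=\mathcal Eu,\qquad V=2\eta+\eta^2\rho^2+\frac{(m-eA_\varphi)^2}{\rho^2},\qquad \mathcal E=E^2-m_\circ^2-k^2. \tag{3}$$

For I the axis is an ordinary point, and $u$ is regular there. For II, $\rho=|\beta|$ is a regular endpoint. Self-adjointness then requires, for each $m$, either the Dirichlet condition $u=0$ or a Robin condition $u'=\varsigma u$ with real $\varsigma$. The Neumann condition is $\varsigma=0$.

In all cases below the spectrum is discrete and simple, and the eigenfunction of $\mathcal E_{nm}$ has $n=0,1,\dots$ interior zeros. The energies are $E_{nm}=\pm\sqrt{\mathcal E_{nm}+m_\circ^2+k^2}$. We state our results in terms of the radial action in Langer's form [14],

$$\mathcal S(\mathcal E)=\int_{\rho_0}^\infty\sqrt{(\mathcal E-V)_+}\,d\rho . \tag{4}$$

It increases strictly for $\mathcal E>\inf V$, so two-sided bounds on $\mathcal S(\mathcal E_{nm})$ are two-sided bounds on the energy.

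## III. KG-oscillators with spiral dislocation I

For type I, $\beta$ does not appear in (3), whatever $A_\varphi(r)$ is. It enters only the phase of $\Psi$. For $A=0$ and $\eta>0$ we have the planar oscillator,

$$E_{nm}=\pm\sqrt{2\eta(2n+|m|+2)+m_\circ^2+k^2}. \tag{5}$$

The spectrum in [2] has an extra term $(\beta-\beta^2)m^2$ under the root. It arises because $g^{\varphi\varphi}$ is taken there as $r^{-2}+\beta$, whereas inverting (1) gives $r^{-2}+\beta^2$. The dependence on $\beta-\beta^2$ in the conditional magnetic spectrum of [2] has the same origin.

## IV. KG-oscillators with spiral dislocation I in a magnetic field

As in [2], let $eA_\varphi=\tilde Br$, and take $\eta>0$. If $m=0$, the field just adds $\tilde B^2$ under the root in (5). For $m\neq0$ put

$$x=\sqrt\eta\,r,\qquad \nu=|m|,\qquad c=2m\tilde B/\sqrt\eta,\qquad \lambda=(\mathcal E-\tilde B^2-2\eta)/\eta .$$

Then

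$$(x\partial_x)^2u=Qu,\qquad Q=x^4-\lambda x^2-cx+\nu^2,\qquad \mathcal S=\int_0^\infty\sqrt{(-Q)_+}\,\frac{dx}{x}. \tag{6}$$

We allow any real $\nu>0$, and call $(\nu,\lambda,c)$ *bound* if the solution $u\sim x^\nu$ decays at infinity.

For a bound triple $Q$ is negative somewhere on $x>0$. By Descartes' rule it then has exactly two positive zeros $x_1<x_2$, and

$$Q=(x-x_1)(x-x_2)\left[x^2+(x_1+x_2)x+\frac{\nu^2}{x_1x_2}\right]. \tag{7}$$

The other two zeros have negative real part.

We use one standard fact about the irregular singular point at infinity [15]. There is a real solution with $u\sim x^{\lambda/2-1}e^{-x^2/2}$ in $|\arg x|<3\pi/4$, and this relation may be differentiated. Every independent solution behaves as a nonzero multiple of $x^{-\lambda/2-1}e^{x^2/2}$ on the positive axis.

**A reflection of the parameters.** Let $\alpha=2\nu$ and $\hat\alpha=\nu-\lambda/2$. The regular solution is the biconfluent Heun series $u=x^{-\nu}e^{-x^2/2}Y_\alpha(x)$, where

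$$Y_\alpha=\sum_{j\ge0}\frac{d_j\,x^{j+\alpha}}{j!\,\Gamma(j+\alpha+1)},\qquad d_{j+1}=-c\,d_j+2j(j+\alpha)(j+\hat\alpha)\,d_{j-1},\qquad d_0=1. \tag{8}$$

The exact quantization condition is that $Y_\alpha$ grows at most like a power. The series need not terminate.

The $d_j$ are symmetric in $\alpha$ and $\hat\alpha$. Exchanging the two is the map

$$(\nu,\lambda,c)\ \mapsto\ (\hat\nu,\hat\lambda,c)=\left(\frac\nu2-\frac\lambda4,\ -3\nu-\frac\lambda2,\ c\right). \tag{9}$$

This is the "second spectral equivalence" of Dorey, Dunning and Tateo [16]. We verify it in the range we need, $\lambda<-2\nu$. There $\hat\alpha>\alpha$, $\hat\nu>\nu$ and $\hat\lambda>-2\hat\nu$. Termwise integration gives

$$Y_{\hat\alpha}(x)=\frac1{\Gamma(\hat\alpha-\alpha)}\int_0^x(x-s)^{\hat\alpha-\alpha-1}Y_\alpha(s)\,ds .$$

If $Y_\alpha$ is polynomially bounded, so is $Y_{\hat\alpha}$. Otherwise $Y_\alpha$ eventually has a fixed sign and outgrows every power, and so does $Y_{\hat\alpha}$. Hence one triple in (9) is bound exactly when the other is.

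The two triples also have the same action. Let $\mathcal N(\nu,\lambda,c)$ count the values $c'<c$ for which $(\nu,\lambda,c')$ is bound. It is invariant under (9). Since $Q$ decreases strictly with $c$, $\mathcal N$ is also the number of negative eigenvalues of $-\partial_s^2+Q(e^s)$ on the line.

The scaling $(\nu,\lambda,c)\to(T\nu,T\lambda,T^{3/2}c)$ commutes with (9). After a shift of $s$, it replaces $Q$ by $T^2Q$. Weyl's law gives $\mathcal N/T\to\mathcal S/\pi$ as $T\to\infty$, so $\mathcal S$ is invariant too.

It is therefore enough to study bound triples with $\nu\ge1$ and $\lambda\ge-2\nu$, which we now assume.

**The equation on the imaginary axis.** Put $x=iy$, $y=e^\tau$ and $v(\tau)=u(iy)$, and let primes denote $d/d\tau$. Then

$$v''=\mathcal Qv,\qquad \mathcal Q=P-icy,\qquad P=y^4+\lambda y^2+\nu^2\ge(y^2-\nu)^2 . \tag{10}$$

By (7), $\mathcal Q\neq0$. Since $P\ge0$, the principal root $K=\sqrt{\mathcal Q}$ satisfies $\operatorname{Re}K\ge|\mathcal Q|^{1/2}/\sqrt2$.

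Let $L=\mathcal Q'/\mathcal Q$. We claim that

$$|L|^2\le5\operatorname{Re}L . \tag{11}$$

Indeed,

$$|\mathcal Q|^2\left(5\operatorname{Re}L-|L|^2\right)=P'(5P-P')+4c^2y^2 . \tag{12}$$

For $\lambda\ge0$ this is nonnegative because $0\le P'\le4P$.

For $\lambda=-l\nu$ with $0<l\le2$, use the fact that $Q<0$ at some $x=\sqrt\nu\,s>0$. There

$$c\,\nu^{-3/2}s>s^4+ls^2+1\ge\left(l+\tfrac23\right)s^2+\tfrac89,\qquad\text{so}\qquad c^2\nu^{-3}>\tfrac{32}9\left(l+\tfrac23\right).$$

With $y^2=\nu X$, the right side of (12) therefore exceeds $2\nu^4XF$, where

$$F(X,l)=X\left(2X^2-7lX+3l^2+10\right)+\tfrac{19}9\,l+\tfrac{128}{27}.$$

For $X\le2$ we have $F>0$, since $2X^2-7lX+3l^2\ge-25X^2/12>-10$. For $X\ge2$ we have $\partial_lF\le-7X^2+12X+\frac{19}9<0$, and so

$$F(X,l)\ge F(X,2)=2\left(X-\tfrac{11}3\right)^2\left(X+\tfrac13\right)\ge0 .$$

This proves (11).

Now $\operatorname{Re}L=(\ln|\mathcal Q|)'$, and $|\mathcal Q|$ runs from $\nu^2$ to $\infty$. Thus (11) gives

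$$J(\tau):=\int_{-\infty}^\tau\frac{|L|^2}{\operatorname{Re}K}\,d\tau\ \le\ 5\sqrt2\int_{\nu^2}^\infty\frac{d|\mathcal Q|}{|\mathcal Q|^{3/2}}=\frac{10\sqrt2}{\nu}. \tag{13}$$

**The reflected wave.** Following Bremmer [17], split $v$ into $Z_\pm=K^{1/2}(v\pm v'/K)$. These satisfy $Z_\pm'=\pm KZ_\pm+\frac14LZ_\mp$. The ratio $R=Z_-/Z_+$ tends to zero as $\tau\to-\infty$, and

$$R'=-2KR+\tfrac14L(1-R^2),\qquad (\ln Z_+)'=K+\tfrac14LR . \tag{14}$$

For $h=|R|^2$ we get $h'\le-4h\operatorname{Re}K+\frac12|L|\sqrt h\,(1+h)$. Completing the square in two ways yields

$$\frac{h'}{(1+h)^2}\le\frac{J'}{64},\qquad\qquad \frac{h'}{1+h}+\frac12|LR|\le\frac{(1+h)J'}{16}.$$

The first inequality gives $1+h\le(1-J/64)^{-1}$. In particular $R$ stays finite and $Z_+$ never vanishes. Inserting this bound in the second inequality and integrating, we find

$$\frac14\int_{-\infty}^\infty|LR|\,d\tau\le-2\ln\left(1-\frac{5\sqrt2}{32\,\nu}\right)<\frac1{2\nu}. \tag{15}$$

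The last step uses the convexity of $-\ln(1-s)$, the assumption $\nu\ge1$, and $5\sqrt2/32<0.2210<1-e^{-1/4}$.

**Quantization.** As $\tau\to-\infty$, $\arg Z_+\to\pi\nu/2$. For a bound triple, $u\sim Cx^{\lambda/2-1}e^{-x^2/2}$ on the imaginary axis, with real $C\ne0$. Hence $\arg Z_+\to\pi\lambda/4-\pi/2$ modulo $\pi$ as $\tau\to\infty$. Equations (14) and (15) give

$$\frac{\pi\lambda}4-\frac{\pi\nu}2-\frac\pi2\equiv\int_{-\infty}^\infty\operatorname{Im}K\,d\tau+\epsilon\pmod\pi,\qquad|\epsilon|<\frac1{2\nu}. \tag{16}$$

By (7), $\sqrt Q$ is analytic in the open first quadrant. The branch equal to $\nu$ at the origin is $-i\sqrt{-Q}$ on $(x_1,x_2)$ and real on the rest of the positive axis. At infinity it is $-x^2+\lambda/2+O(1/x)$. Apply Cauchy's theorem to $\sqrt Q\,dx/x$ in that quadrant. The small arc, the real axis and the large arc contribute, in this order,

$$\int_{-\infty}^\infty\operatorname{Im}K\,d\tau=-\frac{\pi\nu}2-\mathcal S+\frac{\pi\lambda}4 . \tag{17}$$

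Therefore

$$\mathcal S=\pi\left(N+\tfrac12\right)+\epsilon\qquad\text{for some integer }N. \tag{18}$$

By the reflection (9), this holds for every bound triple with $\nu\ge1$. When $\lambda<-2\nu$, the error is even below $1/(2\hat\nu)$.

It remains to identify $N$. For fixed $\nu$, the $n$th eigenvalue $\lambda_n(c)$ is continuous in $c$, and so is its action. The intervals allowed by (18) are disjoint, so $N$ does not depend on $c$. At $c=0$ we have $\lambda_n=2(2n+\nu+1)$ and $\mathcal S=\pi(\lambda_n/4-\nu/2)=\pi(n+\frac12)$. Hence $N=n$.

**Result I.** *For all real $\beta$ and $\tilde B$, all $\eta>0$, all $m\ne0$ and all $n\ge0$, the levels of dislocation I are independent of $\beta$ and satisfy*

$$\boxed{\ \left|\mathcal S(\mathcal E_{nm})-\pi\left(n+\tfrac12\right)\right|<\frac1{2|m|}\ } \tag{19}$$

No relation among the parameters is needed. On the action scale the error is below $16\%$ of a level spacing at $|m|=1$, and it tends to zero as $|m|\to\infty$, uniformly in $n$, $\tilde B$ and $\eta$.

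## V. KG-oscillators with spiral dislocation II in a magnetic field

As in [2], let $eA_\varphi=\tilde Br^2=\tilde B(\rho^2-\beta^2)$. Assume $\beta\neq0$ and $\Omega=\sqrt{\eta^2+\tilde B^2}>0$, so that either $\eta$ or $\tilde B$ may vanish. Put

$$\ell=m+\tilde B\beta^2,\qquad \mu=\frac{|\ell|}2,\qquad \kappa=\frac{\mathcal E-2\eta+2\tilde B\ell}{4\Omega},\qquad x=\Omega\rho^2,\qquad x_0=\Omega\beta^2 .$$

With dots denoting $d/d\tau$, where now $\tau=\ln x$, Eq. (3) becomes

$$\ddot u+qu=0\quad(x>x_0),\qquad q=\kappa x-\frac{x^2}4-\mu^2 . \tag{20}$$

The decaying solution is $u=x^\mu e^{-x/2}U(\frac12+\mu-\kappa,1+2\mu,x)$, where $U$ is Tricomi's function. The exact quantization conditions are $u(x_0)=0$ for Dirichlet and $\dot u(x_0)=0$ for Neumann. We regard $u$ as defined for all $x>0$.

At a Dirichlet or Neumann level, $q$ is positive somewhere in $x>x_0$. So $\kappa>\mu$ and $x_0<x_+$, where $x_\pm=2(\kappa\pm d)$ are the zeros of $q$ and $d=\sqrt{\kappa^2-\mu^2}$. The action $\mathcal S=\int_{x_0}^\infty\sqrt{q_+}\,dx/x$ is elementary:

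$$\mathcal S=\begin{cases}\pi(\kappa-\mu),&x_0\le x_-,\\[1mm] \kappa\arccos\dfrac{x_0-2\kappa}{2d}-\mu\arccos\dfrac{\kappa x_0-2\mu^2}{x_0d}-\sqrt{q(x_0)},&x_-<x_0<x_+.\end{cases} \tag{21}$$

**An exact phase.** For $\operatorname{Im}x\ge0$ let $\xi=e^{-i\pi}x$, and define

$$f=e^{-i\pi(\kappa+1/2)}\,\xi^\mu e^{-\xi/2}\,U\!\left(\tfrac12+\mu+\kappa,1+2\mu,\xi\right),\qquad w=\dot f/f .$$

The function $f$ also solves (20). We use the following properties of $U$ [18].

1. $U(a,b,\xi)$ has no zeros in $|\arg\xi|<\pi$ if $a>0$ and $b\le1$. (This is stated in [18, §13.9(ii)] for nonintegral parameters; Hurwitz's theorem gives the rest.) It applies to $f$ through $U(a,1+2\mu,\xi)=\xi^{-2\mu}U(a-2\mu,1-2\mu,\xi)$.
2. At infinity, $f\sim x^{-\kappa-1/2}e^{x/2}$ and $w=x/2-\kappa-\frac12+O(1/x)$.
3. At the origin, $w\to-\mu$, and $e^{i\pi(\kappa+1/2)}f$ is asymptotic to a positive multiple of $\xi^{-\mu}$, or of $-\ln\xi$ if $\mu=0$.
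4. For $x>0$, the connection formula between $U$ and Kummer's function gives $\operatorname{Im}f=-\pi u\big/\big[\Gamma(\frac12+\kappa+\mu)\Gamma(\frac12+\kappa-\mu)\big]$.

By 2 and 4, $\operatorname{Re}f$ and $\operatorname{Im}f$ are independent solutions on $x>0$. So $f$ has no zeros there, and $\operatorname{Im}w$ is a nonzero constant divided by $|f|^2$.

Thus $\Theta_D=-\arg f$ is single valued in the upper half-plane. We fix it to equal $\pi(\kappa+\frac12)$ on the negative axis. By 2 and 3, on the positive axis it runs from $\pi(\kappa-\mu+\frac12)$ at $x=0$ to $0$ at infinity. In particular $\operatorname{Im}w=-\dot\Theta_D>0$.

Put $\Theta_N=\Theta_D-\arg w$, with $0<\arg w<\pi$. Up to a common positive constant, $u=|f|\sin\Theta_D$ and $\dot u=|\dot f|\sin\Theta_N$. Counting the zeros of $u$ in $x>x_0$, the $n$th level satisfies

$$\Theta_D(x_0)=(n+1)\pi\quad\text{(Dirichlet)},\qquad\qquad\Theta_N(x_0)=n\pi\quad\text{(Neumann)}. \tag{22}$$

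**The exact phase turns faster than the classical one.** We claim that

$$\operatorname{Im}w>\sqrt{q_+}\qquad\text{for all }x>0. \tag{23}$$

Let $w_0=\frac12\sqrt{x-x_-}\sqrt{x-x_+}$ and $H=\operatorname{Im}(w-w_0)$. The function $H$ is harmonic in the upper half-plane and continuous up to the boundary. It vanishes on $x\le0$ and at infinity. On $x>0$ it equals $\operatorname{Im}w-\sqrt{q_+}$, which is positive outside $(x_-,x_+)$.

If (23) failed, $H$ would attain a nonpositive global minimum at a point of $(x_-,x_+)$. By Hopf's boundary lemma, the inward normal derivative of $H$ is strictly positive there. Since $\operatorname{Re}w_0=0$ on this interval, the Cauchy-Riemann equations give $\operatorname{Re}\dot w>0$. But $\dot w=-q-w^2$, and $0<\operatorname{Im}w\le\sqrt q$ at that point. Hence

$$\operatorname{Re}\dot w=(\operatorname{Im}w)^2-q-(\operatorname{Re}w)^2\le0,$$

a contradiction. This proves (23).

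It follows that

$$-\dot\Theta_D>\sqrt{q_+},\qquad\qquad-\dot\Theta_N=\frac{q\operatorname{Im}w}{|w|^2}\le\sqrt{q_+}\,, \tag{24}$$

and the second inequality is strict where $q\ne0$.

Integrate (24) over $0<x<x_0$, where the integral of $\sqrt{q_+}\,d\tau$ is $\pi(\kappa-\mu)-\mathcal S$. Using (22), the value $\Theta_D(0)=\pi(\kappa-\mu+\frac12)$ and the bound $\Theta_N>\Theta_D-\pi$, we obtain

$$\mathcal S(\mathcal E^N_{nm})<\pi\left(n+\tfrac12\right)<\mathcal S(\mathcal E^D_{nm}). \tag{25}$$

**Transformation to the Airy equation.** For $x>x_-$ let

$$\sigma=\left|\int_x^{x_+}|q|^{1/2}\,\frac{dx}x\right|,\qquad \zeta=\operatorname{sgn}(q)\left(\tfrac32\sigma\right)^{2/3},\qquad G=(q/\zeta)^{1/4}.$$

The variable $\zeta$ is smooth, and increases from $-\infty$ as $x$ decreases from $\infty$. The Liouville transformation [15] gives, for $W=Gu$,

$$W_{\zeta\zeta}+(\zeta+\psi)W=0,\qquad \psi=-\frac{G_{\zeta\zeta}}G=|\zeta|\left(\frac{D}{16|q|^3}-\frac5{36\sigma^2}\right),\qquad D=5\dot q^2-4q\ddot q . \tag{26}$$

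We now show that $\psi>0$ for $\zeta\ne0$, whatever the values of $\kappa>\mu\ge0$.

Write $p=1-2\kappa/x<1$ and $y=4q/x^2$. Then

$$\dot q=-\tfrac12x^2p,\qquad \ddot q=-\tfrac12x^2(p+1),\qquad \dddot q=-\tfrac12x^2(p+3),$$

and so

$$D=\tfrac54x^4\delta^2,\qquad 5\delta^2=5p^2+2y(p+1). \tag{27}$$

For $x>x_-$ there are two cases:

- (a) $p\le0$ and $0<y\le1-2p$;
- (b) $0<p<1$ and $-p^2<y\le1-2p$.

The quantity $5\delta^2$ is affine in $y$. It equals $5p^2$ at $y=0$, $p^2(3-2p)$ at $y=-p^2$, and $p^2-2p+2$ at $y=1-2p$. So $D>0$ in both cases, and we take $\delta>0$.

Let $\chi=4|q|^{3/2}D^{-1/2}$. On either side of $x_+$, differentiation gives

$$\frac{d\chi}{d\sigma}=-\frac{2\left(15\dot q^3-18q\dot q\ddot q+4q^2\dddot q\right)}{D^{3/2}}=\frac{2\left[15p^3+9yp(p+1)+y^2(p+3)\right]}{5\sqrt5\,\delta^3}.$$

For $y\neq0$ we have $\delta\ne p$. Set $\omega=2y/[5(\delta-p)]$, so that $\delta+p=\omega(p+1)$ by (27). Eliminating $y$,

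$$\frac6{\sqrt5}-\frac{d\chi}{d\sigma}=\frac{(\delta-p)^2\,\mathcal G}{2\sqrt5\,\delta^3},\qquad \mathcal G=\omega(12-15\omega)-p\,(5\omega^2-12\omega+6). \tag{28}$$

In case (a), $5(\delta-p)-3y$ is concave in $y$ and nonnegative at $y=0$. It is also nonnegative at $y=1-2p$, because $5(p^2-2p+2)-(3-p)^2=(2p-1)^2$. Hence $0<\omega\le\frac23$. In this range both polynomials in $\omega$ in (28) are positive, so $\mathcal G>0$.

In case (b), $5\delta^2\le p^2-2p+2$ and

$$16(p^2-2p+2)-5(3-p)^2=(p+1)(11p-13)<0 .$$

So $0<\delta<(3-p)/4$, which gives $p/2<\omega<\frac34$. The function $\mathcal G$ is concave in $\omega$. Its values at the two ends, $p^2(9-5p)/4$ and $3(p+3)/16$, are positive. So again $\mathcal G>0$.

Since $\chi=0$ at $\sigma=0$, Eq. (28) gives $\chi<6\sigma/\sqrt5$. By (26) this is the claim:

$$\psi>0\qquad(\zeta\neq0). \tag{29}$$

**The outer bounds.** Let $\mathcal A(\zeta)=\operatorname{Ai}(-\zeta)$, and let $a_j$ and $a_j'$ be the zeros of $\operatorname{Ai}$ and $\operatorname{Ai}'$. Equation (26) gives $(W\mathcal A_\zeta-W_\zeta\mathcal A)_\zeta=\psi W\mathcal A$. By (29) and Sturm's argument, $W$ vanishes inside each nodal interval of $\mathcal A$ contained in the range of $\zeta$.

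This includes the unbounded interval, because the Wronskian tends to zero at $-\infty$. It also includes an interval that ends exactly at $\zeta(x_-)$ when $x_->0$. At distance $\Delta$ from that end, $W=O(\Delta^{1/6})$ and $W_\zeta=O(\Delta^{-5/6})$, so the Wronskian tends to zero there too.

The $n$th Dirichlet eigenfunction has only $n$ zeros in $x>x_0$. Therefore $\zeta<|a_{n+1}|$ at $x=\max(x_0,x_-)$, which means

$$\mathcal S(\mathcal E^D_{nm})<\tfrac23|a_{n+1}|^{3/2}\le n\pi+\tfrac23|a_1|^{3/2}. \tag{30}$$

The last step holds because $\zeta^{1/4}\mathcal A$ solves $v_{\sigma\sigma}+[1+5/(36\sigma^2)]v=0$, whose zeros are less than $\pi$ apart.

For the Neumann level, let $x_*\ge x_0$ be the largest critical point of $u$, and let $\zeta_*=\zeta(x_*)$. For $x>x_*$ we have $u>0$ and $\dot u<0$. Hence $\Theta_N(x_*)=0$ and $q(x_*)\ge0$.

By (26) and (29), $G$ is positive and strictly concave on a half-line extending to $-\infty$, so $G_\zeta<0$. Thus, for $\zeta<\zeta_*$,

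$$(u_\zeta\mathcal A-u\mathcal A_\zeta)_\zeta=-2\,\frac{G_\zeta}{G}\,u_\zeta\,\mathcal A,\qquad -\frac{G_\zeta}{G}\,u_\zeta>0 .$$

Suppose that $\zeta_*\le|a_1'|$. Then $\mathcal A>0$ and $\mathcal A_\zeta\ge0$ up to $\zeta_*$. Integrating from $-\infty$ gives $u_\zeta\mathcal A>u\mathcal A_\zeta\ge0$ at $\zeta_*$. This contradicts $u_\zeta(\zeta_*)=0$, which holds as a limit also when $x_*=x_-$.

So the action between $x_*$ and $x_+$ exceeds $\frac23|a_1'|^{3/2}$. By (22) and (24), the action between $x_0$ and $x_*$ is at least $n\pi$. Hence

$$\mathcal S(\mathcal E^N_{nm})>n\pi+\tfrac23|a_1'|^{3/2}. \tag{31}$$

**Optimality.** Take $\tilde B=0$ and $\eta=1$.

First let $m=1$ and $\beta\to0$. By the bounds just proved, $\kappa$ stays in a compact subset of $(\mu,\infty)$. Then $\Theta_D(x_0)-\pi(\kappa-\mu+\frac12)\to0$ and $\arg w(x_0)\to\pi$. By (21) and (22), both actions in (25) tend to $\pi(n+\frac12)$.

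Next let $m=0$ and $\beta\to\infty$. Put $\rho=\beta+\varepsilon s$ with $\varepsilon=(2\beta)^{-1/3}$. The equation for $\sqrt\rho\,u$ shows that $\varepsilon^2(4\kappa-\beta^2)$ is an eigenvalue of $-\partial_s^2+s+\varepsilon^4s^2+o(1)$ on $s>0$. The boundary condition is Dirichlet, or Robin with a coefficient tending to zero.

By the min-max principle, the $n$th eigenvalue tends to $|a_{n+1}|$ or $|a'_{n+1}|$, respectively. The action tends to $\frac23|a_{n+1}|^{3/2}$ or $\frac23|a_{n+1}'|^{3/2}$. So the first bound in (30) is sharp for every $n$, and (31) is sharp for $n=0$.

**Result II.** *For all $\beta\ne0$, all $\eta\ge0$ and $\tilde B$ with $\Omega>0$, and all $n$ and $m$, the Neumann and Dirichlet levels of dislocation II satisfy*

$$\boxed{\ n+\gamma_N<\frac{\mathcal S(\mathcal E^N_{nm})}\pi<n+\frac12<\frac{\mathcal S(\mathcal E^D_{nm})}\pi<n+\gamma_D\ } \tag{32}$$

*where $\mathcal S$ is given by (21) and*

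$$\gamma_N=\frac2{3\pi}|a_1'|^{3/2}=0.2182\ldots,\qquad\gamma_D=\frac2{3\pi}|a_1|^{3/2}=0.7586\ldots.$$

*None of the four constants can be improved.*

As a check, take $\tilde B=m=0$ and $\kappa=\frac32$, so that $u=(x-1)e^{-x/2}$ and $\mathcal E=8\eta$. For $\eta\beta^2=1$ this is the Dirichlet ground state, and $\mathcal S=\frac32\arccos(-\frac23)-\frac{\sqrt5}2\approx0.743\,\pi$. For $\eta\beta^2=3$ it is the Neumann ground state, and $\mathcal S=\frac{3\pi}4-\frac32\approx0.273\,\pi$. Both values obey (32). The formula of [2] gives $\mathcal E=4\eta$ for the ground state at every $\beta$.

**Other boundary conditions.** Robin levels with $\varsigma>0$ lie between the Neumann and Dirichlet levels, so their action lies between the outer bounds of (32). For any real $\varsigma$ the Robin levels interlace with the Dirichlet levels, and therefore $\mathcal S=\pi n+O(1)$.

At fixed $\mu$ and $x_0$, Eq. (21) gives $\mathcal S=\pi\kappa-2\sqrt{\kappa x_0}+O(1)$ for large $\kappa$. Thus, for fixed $m$ and every self-adjoint boundary condition,

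$$E_{nm}^2=4\Omega n+\frac8\pi\,|\beta|\,\Omega^{3/2}\sqrt n+O(1)\qquad(n\to\infty). \tag{33}$$

The values of $E_{nm}^2$ reported in [2] are equally spaced in $n$, so they are not the spectrum of any such condition. For $m,\tilde B\ge0$ they correspond to $\kappa=n+\mu+\frac12$. This is the spectrum of (20) on all of $x>0$, which includes the region $r^2<0$.

## VI. Summary and discussion

Both spiral dislocation spacetimes are locally flat. Type I is all of Minkowski space, so its dislocation parameter affects only the phase of the wave function. Type II is the exterior of a cylinder of radius $|\beta|$. By (33), the levels for any single $m$ determine $|\beta|$, even without a magnetic field. This reverses the conclusions of [2] about which dislocation affects the zero-field energies.

For type I in a magnetic field, the conditional solution is replaced by

$$\left|\int_0^\infty\sqrt{\Big[E_{nm}^2-m_\circ^2-k^2-2\eta-\eta^2r^2-\big(m/r-\tilde B\big)^2\Big]_+}\;dr-\pi\left(n+\tfrac12\right)\right|<\frac1{2|m|},$$

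which holds for every level with $m\neq0$. The levels with $m=0$ are known exactly. The proof applies to any Coulomb plus oscillator problem (6) with $\nu\ge1$. We do not claim that the constant $\frac12$ is optimal.

For type II, the elementary function (21) places each Dirichlet level in a window of less than $0.26$ of a level spacing on the action scale, and each Neumann level in a window of less than $0.29$. The same bounds hold whether the boundary lies in the forbidden region, near a turning point or in the allowed region, and their constants are the best possible. Since $\ell$ is an arbitrary real number in the proof, the bounds also cover the Landau problem outside a disk with any enclosed flux.

The metric does not select the boundary condition for type II; that requires a model of the defect core. Conditions that couple different values of $m$ have not been considered here.

## Data availability statement

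This work is analytical, and no data were generated.
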